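\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Uniqueness of symmetric bases]{The sharp exponent and the sharp threshold for uniqueness of finite dimensional symmetric bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{symmetric basis, Banach-Mazur distance, decreasing rearrangement, doubly substochastic matrix}

\thanks{2020\emph{ Mathematics Subject Classification.}\ {46B07, 46B15, 46B45, 46B70}}


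\begin{abstract}
Let $E$ and $F$ be $n$-dimensional spaces with $1$-symmetric bases such that $d(E,F)\le D$ and $d(E,\ell_2^n)\ge n^r$, where $0<r<1/2$. Sch\"utt proved in 1981 that the two bases are equivalent, with a constant depending only on $r$ and $D$. We show that in large dimensions the best constant is $D^{1+1/(2r)}$, up to a power of $\log D$ and a factor depending on $r$. We also show that the hypothesis on the distance to $\ell_2^n$ cannot be weakened. For an increasing sequence $(d_n)$, the condition $d(X,\ell_2^n)\ge d_n$ forces uniqueness of symmetric bases if and only if $\liminf_n \log d_n/\log n>0$. This remains true if only $(1+\eps)$-symmetric bases are compared.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}\label{sec:prelim}

Johnson, Maurey, Schechtman and Tzafriri \cite{JMST} asked whether two symmetric bases of a finite dimensional normed space must be equivalent, with a constant depending only on their symmetry constants. Sch\"utt \cite{S} proved that this is so for $n$-dimensional spaces whose distance to $\ell_2^n$ is at least $n^r$, where $r>0$ is fixed. Gowers \cite{G} showed that it is false in general. These two theorems leave open how large the constant in the first one really is, and whether a power of $n$ is the true borderline between them. In this paper we answer the second question, and we answer the first one in large dimensions up to logarithmic factors.

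We begin with notation and some standard facts, for which we refer to \cite{LT, TJ}. All spaces are real, $n\ge 2$, and the words increasing and decreasing are used in the weak sense. For $x\in\R^n$ we write $|x|_p$ for its $\ell_p$-norm and $x_1^*\ge\dots\ge x_n^*$ for the {\it decreasing rearrangement} of $(|x_i|)$. The sum of the first $k$ unit vectors is $\one_k$. The numbers $1,2,4,\dots$ are called {\it dyadic}.

A {\it symmetric space} is $\R^n$ with a norm which is invariant under permutations and changes of signs of coordinates. For two symmetric spaces $E,F$ of the same dimension, $d(E,F)$ is their Banach-Mazur distance and
\[
\Delta(E,F)=\|\id:E\to F\|\,\|\id:F\to E\|
\]
is the {\it equivalence constant} of their unit vector bases. Put $d_E=d(E,\ell_2^n)$. Averaging a quadratic form over the signed permutations gives $d_E=\Delta(E,\ell_2^n)$, and $d_E\le\sqrt n$ by John's theorem. Consequently
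\begin{equation}\label{eq:trivial}
\Delta(E,F)\le d_Ed_F\le \min\{n,\ d(E,F)\,d_E^2\}.
\end{equation}

The {\it fundamental function} of $E$ is $\lambda_E(k)=\|\one_k\|_E$, and we set $\phi_E(k)=\lambda_E(k)/\sqrt k$. The sequence $\lambda_E(k)$ is increasing, $\lambda_E(k)/k$ is decreasing, and $\phi_{E^*}=1/\phi_E$. For every $x\in \R^n$ and $k\le n$,
\begin{equation}\label{eq:lower}
x_k^*\,\lambda_E(k)\le\|x\|_E\qquad\text{and}\qquad |x|_1\,\lambda_E(n)/n\le \|x\|_E .
\end{equation}
Splitting $x^*$ into the blocks of coordinates $l\le i<2l$, with $l$ dyadic, we get
\begin{equation}\label{eq:dyadic}
\|x\|_E\le\sum_{l\le n,\ l\ \text{dyadic}}x_l^*\,\lambda_E(l).
\end{equation}
Since $x_l^*\le|x|_2/\sqrt l$, inequality (\ref{eq:dyadic}) for $E$ and for $E^*$ gives the second of the estimates
\begin{equation}\label{eq:osc}
\frac{\max\phi_E}{\min\phi_E}\le d_E\le(1+\log_2n)^2\,\frac{\max\phi_E}{\min\phi_E},
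\end{equation}
while the first one is immediate from $d_E=\Delta(E,\ell_2^n)$.

For $0<r<1/2$ and $D\ge1$ define
\[
K(r,D)=\limsup_{n\to\infty}\ \sup\{\Delta(E,F):\ d(E,F)\le D,\ d_E\ge n^r\},
\]
where $E$ and $F$ range over the $n$-dimensional symmetric spaces. Sch\"utt's theorem says that these suprema are bounded in $n$. Thus $K(r,D)$ is its best constant in large dimensions.

We now describe the results. Section \ref{sec:upper} contains the upper estimates. From the squared entries of an arbitrary isomorphism $T:E\to F$, and of its inverse, we extract doubly substochastic matrices of total mass proportional to $n$. Their large entries control $\Delta(E,F)$, and their small entries control $d_E$. This gives first $\Delta(E,F)\le(10^4D)^{5\log n/\log d_E}$ in every dimension. We then work at a single, suitably chosen size of the support and obtain the exponent $1+1/(2r)$. Square functions and averaging of diagonals are classical tools in this subject. For them, and for other uniqueness theorems, including quantitative ones and ones for unconditional bases, see \cite{JMST, S, BKT, CKT, CK}. We do not claim as new the mere fact that the dependence on $D$ is of power type. Our concern is the value of the exponent.

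In section \ref{sec:spaces} we construct pairs of spaces for which that exponent is attained. The isomorphism is made of copies of a signed adjacency matrix of the discrete cube. The use of such a matrix in this problem, together with the edge-isoperimetric inequality, is due to Gowers \cite{G}, and the version we take is the one in \cite{Hu}. Shifted oscillating profiles are familiar from Orlicz sequence spaces with non-equivalent symmetric bases \cite[Chapter 4]{LT}. What we add is a pair of explicit fundamental functions which oscillate as much as the matrix allows on a bounded range, and are pure powers beyond it. The first feature makes the example extremal, and the second one keeps it far from $\ell_2^n$.

In section \ref{sec:main} we combine the two sides. Theorem \ref{th:exponent} states that for all $0<r<1/2$ and $D\ge2$,
\[
\left(\frac{r^6D}{100\,(\log_2D)^4}\right)^{1+\frac1{2r}}\le K(r,D)\le\left(\frac{10^4D}{r}\right)^{1+\frac1{2r}}.
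\]
For fixed $D>1$ we find $\log K(r,D)$ up to a factor of order $\log(1/r)$ as $r\to0$. We deduce in Theorem \ref{th:threshold} that an increasing lower bound $d_n$ for the distance to $\ell_2^n$ guarantees uniqueness of symmetric bases exactly when it grows at least like a power of $n$. To our knowledge neither the exponent nor this characterization was known before.

\section{Estimates for Isomorphisms of Symmetric Spaces}\label{sec:upper}

In this section $E$ and $F$ are $n$-dimensional symmetric spaces, and operators are identified with their matrices. A matrix is {\it doubly substochastic} if its entries are non-negative and all its row and column sums are at most $1$.

\begin{definition}
A matrix $P$ is {\it admissible} for an $n\times n$ matrix $T$ if it is doubly substochastic and $P_{ij}\le T_{ij}^2$ for all $i,j$. We write $\Sigma(P)$ for the sum of the entries of $P$, and $\max P$ for its largest entry.
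\end{definition}

An admissible matrix stays admissible if some of its entries are replaced by zeros.

\begin{lemma}\label{lem:mass}
If at least $n/2$ singular values of $T$ are not less than $1$, then there is a matrix $P$ admissible for $T$ with $\Sigma(P)\ge n/6$.
\end{lemma}

\begin{proof}
Choose an admissible $P$ with $\Sigma(P)$ maximal, and suppose that $\Sigma(P)<n/6$. Let $I$ be the set of rows and $J$ the set of columns of $P$ whose sums equal $1$. Then $|I|,|J|<n/6$, and by maximality $P_{ij}=T_{ij}^2$ whenever $i\notin I$ and $j\notin J$. Let $T'$ be obtained from $T$ by replacing the rows in $I$ and the columns in $J$ by zeros. The rank of $T-T'$ is less than $n/3$. By Weyl's inequalities \cite[Chapter III]{Bh}, more than $n/6$ singular values of $T'$ are not less than $1$. Hence $\Sigma(P)\ge\sum_{i,j}(T'_{ij})^2>n/6$, a contradiction.
\end{proof}

The next two lemmas deal with large and with small entries, respectively.

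\begin{lemma}\label{lem:large}
Let $P\ne0$ be admissible for $T:E\to F$, and assume that all non-zero entries of $P$ are at least $p>0$. Then
\[
\|\id:E\to F\|\le\frac{n}{\Sigma(P)\sqrt p}\,\|T\|.
\]
\end{lemma}

\begin{proof}
The matrix $P$ is dominated entrywise by a doubly stochastic matrix, which is an average of permutation matrices \cite[Chapter II]{Bh}. Hence for some permutation $\pi$,
\[
s:=\sum_i|T_{i\pi(i)}|\ge\sum_{i,j}P_{ij}|T_{ij}|\ge\Sigma(P)\sqrt p .
\]
Choose a signed permutation matrix $V$ such that $TV$ has trace $s$. The average of $W^{-1}TVW$ over all signed permutation matrices $W$ equals $(s/n)\id$, and its norm from $E$ to $F$ is at most $\|T\|$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $P$ be admissible for $T:E\to F$, with $\Sigma(P)=\beta n$ and $\max P\le p$. Then for every $x\in\R^n$ there is $y\in\R^n$ such that
\[
\|y\|_F\le2\|T\|\,\|x\|_E,\qquad \frac\beta2|x|_2^2\le|y|_2^2\le|x|_2^2,\qquad |y|_\infty^2\le\max\Big\{p|x|_\infty^2,\frac{|x|_2^2}n\Big\}.
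\]
If all non-zero entries of $P$ are at least $\eta>0$, then moreover $|\supp y|\le\eta^{-1}|\supp x|$.
\end{lemma}

\begin{proof}
We may assume that $x\neq0$. Put $u_j=x_j^2$ and $\tau=\max\{p|u|_\infty,|u|_1/n\}$. For a permutation $\pi$ define
\[
v_i=\sum_jP_{ij}u_{\pi(j)},\qquad y_i=\min\{v_i,\tau\}^{1/2}.
\]
Then $|y|_\infty^2\le\tau$, and $|y|_2^2\le|u|_1$ because the column sums of $P$ are at most $1$. Under the additional assumption every column of $P$ has at most $\eta^{-1}$ non-zero entries, which gives the bound for the support. If $\eps_j$ are independent random signs, then by Khintchine's inequality
\[
y_i\le\Big(\sum_jT_{ij}^2x_{\pi(j)}^2\Big)^{1/2}\le2\,\Ex\Big|\sum_jT_{ij}\eps_jx_{\pi(j)}\Big|.
\]
The norm of $F$ is monotone and convex, so $\|y\|_F\le2\|T\|\,\|x\|_E$.

It remains to find $\pi$ for which $|y|_2^2\ge\beta|u|_1/2$. Let $\pi$ be uniformly distributed. Then $\Ex\sum_iv_i=\beta|u|_1$, and for $j\ne l$,
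\[
\Ex\, u_{\pi(j)}^2\le\frac{|u|_\infty|u|_1}n,\qquad \Ex\, u_{\pi(j)}u_{\pi(l)}=\frac{|u|_1^2-|u|_2^2}{n(n-1)}\le\frac{|u|_1^2}{n^2}.
\]
Since $\sum_{i,j}P_{ij}^2\le p\beta n$ and $\sum_i(\sum_jP_{ij})^2\le\beta n$, it follows that
\[
\Ex\sum_iv_i^2\le\beta|u|_1\Big(p|u|_\infty+\frac{|u|_1}n\Big)\le2\beta\tau|u|_1 .
\]
Finally $\min\{v,\tau\}\ge v-v^2/(4\tau)$ for all $v\ge0$. Hence $\Ex|y|_2^2\ge\beta|u|_1/2$.
\end{proof}

\begin{definition}
Let $T:E\to F$ be invertible and $0<\sigma\le1$. We call $(P,Q)$ a {\it $\sigma$-pair} for $T$ if $P$ is admissible for $T$, $Q$ is admissible for $T^{-1}$, and
\[
\Sigma(P)\ge n/24,\qquad\Sigma(Q)\ge n/24,\qquad(\max P)(\max Q)\le\sigma .
\]
\end{definition}

For the rest of this section $D\ge1$ and $L=\log(10^4D)$.

\begin{proposition}\label{prop:cycle}
Let $T:E\to F$ satisfy $\|T\|\,\|T^{-1}\|\le D$, and let $(P,Q)$ be a $\sigma$-pair for $T$.

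{\rm(i)} Let $G$ be either $E$ or $E^*$. For every $x\in\R^n$ there is $y\in\R^n$ such that
\[
\|y\|_G\le4D\|x\|_G,\qquad\frac{|x|_2}{48}\le|y|_2\le|x|_2,\qquad|y|_\infty^2\le\max\Big\{\sigma|x|_\infty^2,\frac{|x|_2^2}n\Big\}.
\]
If all non-zero entries of $P$ and $Q$ are at least $\eta$, then moreover $|\supp y|\le\eta^{-2}|\supp x|$.

{\rm(ii)} If $\sigma<1$, then
\[
\log d_E\le2L\Big(1+\frac{\log n}{\log(1/\sigma)}\Big).
\]
\end{proposition}

\begin{proof}
(i) For $G=E$ apply Lemma \ref{lem:small} to $T$ and $P$, and then to $T^{-1}$ and $Q$. For $G=E^*$ apply it to the transposes, first to $(T^{-1})^t:E^*\to F^*$ and $Q^t$, and then to $T^t:F^*\to E^*$ and $P^t$. In the estimate of $|y|_\infty$ we use that $\max P\le 1$ and $\max Q\le1$.

(ii) Let $j=\lceil\log n/\log(1/\sigma)\rceil$ and $|x|_2=1$. After $j$ applications of (i) we reach a vector $y$ with
\[
\|y\|_G\le(4D)^j\|x\|_G,\qquad|y|_2\ge48^{-j},\qquad|y|_\infty\le n^{-1/2}.
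\]
Then $|y|_1\ge|y|_2^2/|y|_\infty\ge48^{-2j}\sqrt n$, and (\ref{eq:lower}) gives $\|y\|_G\ge48^{-2j}\phi_G(n)$. Since $4\cdot48^2<10^4$, we obtain $\|\id:G\to\ell_2^n\|\le e^{jL}/\phi_G(n)$. We multiply these inequalities for $G=E$ and $G=E^*$. As $\phi_E\phi_{E^*}=1$, the result is $d_E\le e^{2jL}$.
\end{proof}

\begin{lemma}\label{lem:median}
If $d(E,F)\le D$, then there are $T:E\to F$ with $\|T\|\,\|T^{-1}\|\le D$, a number $0<\sigma\le1$ and a $\sigma$-pair $(P,Q)$ for $T$ such that
\[
\Sigma(P)\ge n/12,\qquad\Sigma(Q)\ge n/12,\qquad\Delta(E,F)\le144\,D\,\sigma^{-1/2}.
\]
\end{lemma}

\begin{proof}
Take $T$ with $\|T\|\,\|T^{-1}\|\le D$, and multiply it by a scalar so that its $\lceil n/2\rceil$-th largest singular value is $1$. Then Lemma \ref{lem:mass} applies to both $T$ and $T^{-1}$, and yields admissible matrices $P_0$ and $Q_0$. Let $p$ be the least entry of $P_0$ such that the entries not exceeding $p$ add up to at least $\Sigma(P_0)/2$. Then $0<p\le1$, and the entries not less than $p$ also add up to at least $\Sigma(P_0)/2\ge n/12$. Define $q$ in the same way for $Q_0$. Lemma \ref{lem:large}, applied to the entries not less than $p$ and $q$ respectively, gives
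\[
\Delta(E,F)\le\frac{12\|T\|}{\sqrt p}\cdot\frac{12\|T^{-1}\|}{\sqrt q}.
\]
Let $P$ and $Q$ consist of the entries of $P_0$ and $Q_0$ not exceeding $p$ and $q$ respectively, and put $\sigma=pq$.
\end{proof}

We first record an estimate which holds in all dimensions.

\begin{theorem}\label{th:all n}
If $d(E,F)\le D$ and $d_E>1$, then
\[
\Delta(E,F)\le(10^4D)^{5\log n/\log d_E}.
\]
\end{theorem}

\begin{proof}
Put $h=\log n/\log d_E$, so that $h\ge2$. If $\log d_E<4L$, then $\log\Delta(E,F)\le9L\le5Lh$ by (\ref{eq:trivial}). Otherwise take $\sigma$ from Lemma \ref{lem:median}. Proposition \ref{prop:cycle}(ii) gives $\log(1/\sigma)\le4Lh$, which is also true if $\sigma=1$. Hence $\log\Delta(E,F)\le L+2Lh\le5Lh$.
\end{proof}

The proof of Proposition \ref{prop:cycle}(ii) compares every vector with $\one_n$, and this is wasteful. To get the right exponent we shall use (ii) only to discard very small entries. Part (i) is then applied once, at a point from which $\phi_G$ grows at least like a given power.

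\begin{theorem}\label{th:upper}
Let $0<\rho<r<1/2$. There is $n_0=n_0(\rho,r,D)$ such that if $n\ge n_0$, $d(E,F)\le D$ and $d_E\ge n^r$, then
\[
\Delta(E,F)\le144\,D\left(\frac{10^4D}{\rho}\right)^{\frac1{2\rho}}.
\]
\end{theorem}

\begin{proof}
Take $T$, $\sigma$, $P$ and $Q$ from Lemma \ref{lem:median}, and let $\eta=e^{-4L/r}$. Throughout the proof $n$ is large in terms of $\rho$, $r$ and $D$.

i) Suppose that the entries of $P$ smaller than $\eta$ add up to at least $n/24$. Together with $Q$ they form an $\eta$-pair, and Proposition \ref{prop:cycle}(ii) gives $\log d_E\le2L+\frac r2\log n$. For large $n$ this contradicts $d_E\ge n^r$. The same argument applies to $Q$. Thus, after replacing all entries smaller than $\eta$ by zeros, we still have a $\sigma$-pair $(P,Q)$, and now all its non-zero entries are at least $\eta$. In particular $\sigma\ge\eta^2$.

ii) By (\ref{eq:osc}) and the identity $\phi_{E^*}=1/\phi_E$, there are $G\in\{E,E^*\}$ and integers $k_1<k_2\le n$ with
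\[
\phi_G(k_2)\ge n^r(1+\log_2n)^{-2}\phi_G(k_1).
\]
Choose $k\in\{1,\dots,k_2\}$ which minimizes $\phi_G(k)k^{-\rho}$. Then
\begin{equation}\label{eq:growth}
\lambda_G(l)\ge(l/k)^{\frac12+\rho}\lambda_G(k),\qquad1\le l\le k_2 .
\end{equation}
Also $\phi_G(k)\le n^\rho\phi_G(k_1)$. Since $\lambda_G(l)/l$ is decreasing,
\[
\sqrt{k_2/k}\ge\phi_G(k_2)/\phi_G(k)\ge n^{r-\rho}(1+\log_2n)^{-2}.
\]
For large $n$ it follows that $k_2\ge\eta^{-2}k$, and hence also $k/n\le\eta^2\le\sigma$.

iii) Apply Proposition \ref{prop:cycle}(i) to $x=\one_k$. We obtain $y$ with
\[
\|y\|_G\le4D\lambda_G(k),\qquad|y|_2^2\ge48^{-2}k,\qquad|y|_\infty^2\le\sigma,\qquad|\supp y|\le k_2 .
\]
By (\ref{eq:lower}) and (\ref{eq:growth}) we have $y_l^*\le4D(k/l)^{1/2+\rho}$ for $l\le k_2$, and $y_l^*=0$ for $l>k_2$. Comparing the sum of $(y_l^*)^2$ with an integral, we get
\[
48^{-2}\le\int_0^\infty\min\{\sigma,16D^2s^{-1-2\rho}\}\,ds=\Big(1+\frac1{2\rho}\Big)\big(16D^2\sigma^{2\rho}\big)^{\frac1{1+2\rho}}.
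\]
Here $1+1/(2\rho)\le1/\rho$ and $1+2\rho\le2$. Therefore $4D\sigma^\rho\ge48^{-2}\rho$, and so $\sigma^{-\rho}\le10^4D/\rho$. The estimate $\Delta(E,F)\le144D\sigma^{-1/2}$ finishes the proof.
\end{proof}

\section{The spaces $E_0$ and $E_1$}\label{sec:spaces}

In this section we fix an integer $m\ge2$ and a number $0<\rho<1/2$, and put
\[
\mu=\log m,\qquad H=\Big(\frac12+\rho\Big)\mu,\qquad\nu=\Big\lceil1+\frac1{2\rho}\Big\rceil .
\]
Then $\rho\nu\mu\ge H$ and $3\le\nu\le3/(2\rho)$. The dimension $n$ is any multiple of $2^m$ with $n\ge m^{2\nu}$.

\subsection{Fundamental functions}

For $i\in\{0,1\}$ and $t\in\R$ define
\begin{align*}
g_i(t)&=\min\Big\{\rho\mu|j|+\tfrac12|t-j\mu|:\ j\in\mathbb Z,\ j\equiv i\ (\mathrm{mod}\ 2)\Big\},\\
a_i(t)&=\max\Big\{\rho(t-\nu\mu),\ \min\big\{H,\ g_i(t),\ g_{1-i}(t-\nu\mu)\big\}\Big\}.
\end{align*}

\begin{lemma}\label{lem:profile}
For $i\in\{0,1\}$ the following statements hold.
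\begin{itemize}
\item[\rm(i)] The function $a_i$ is $\frac12$-Lipschitz.
\item[\rm(ii)] If $|s-t|\le\mu$, then $a_{1-i}(s)\le a_i(t)+\rho\mu+\frac12(\mu-|s-t|)$.
\item[\rm(iii)] If $t\ge2\nu\mu$, then $a_i(t)=\rho(t-\nu\mu)$.
\item[\rm(iv)] $a_0(0)=a_1(\nu\mu)=0$ and $a_1(0)=a_0(\nu\mu)=H$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) is clear, and (iii) follows from $\rho\nu\mu\ge H$. Replacing $j$ by $j\pm1$ we see that $g_{1-i}(t\pm\mu)\le g_i(t)+\rho\mu$. Hence each of the four terms in the definition of $a_i(t)$ grows by at most $\rho\mu$ when $(i,t)$ is replaced by $(1-i,t\pm\mu)$. Thus $a_{1-i}(t\pm\mu)\le a_i(t)+\rho\mu$. One of the points $t\pm\mu$ is at distance $\mu-|s-t|$ from $s$, so (ii) follows from (i). Finally $g_0(0)=0$, $g_1(0)=H$ and $g_i(t)\ge\rho|t|$. In particular $g_i(\pm\nu\mu)\ge H$, and (iv) follows.
\end{proof}

Let $V_i(s)=\sqrt s\,\exp a_i(\log s)$ for $s>0$. By Lemma \ref{lem:profile}(i), $V_i(s)$ is increasing and $V_i(s)/s$ is decreasing.

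\begin{definition}
For $i\in\{0,1\}$ let $E_i$ be the symmetric space whose unit ball is the convex hull of the vectors $x/V_i(|\supp x|)$, where $0\neq x\in\{-1,0,1\}^n$.
\end{definition}

\begin{lemma}\label{lem:fundamental}
For $1\le k\le n$ we have $\lambda_{E_i}(k)=V_i(k)$.
\end{lemma}

\begin{proof}
By definition $\lambda_{E_i}(k)\le V_i(k)$. If $x\in\{-1,0,1\}^n$ has $l\ge1$ non-zero coordinates, then $\langle x,\one_k\rangle\le\min\{k,l\}\le kV_i(l)/V_i(k)$. Hence $\|\one_k\|_{E_i^*}\le k/V_i(k)$, which gives the reverse inequality.
\end{proof}

\subsection{The isomorphism}

Define matrices $A_s$ of order $2^s$ by
\[
A_0=(0),\qquad A_s=\begin{pmatrix}A_{s-1}&I\\ I&-A_{s-1}\end{pmatrix}.
\]
By induction $A_s$ is symmetric, $A_s^2=sI$, and the absolute values of its entries form the adjacency matrix of the cube $\{0,1\}^s$. Let $U$ be the block diagonal matrix of order $n$ with all blocks equal to $m^{-1/2}A_m$. It is orthogonal and $U^{-1}=U$. Its non-zero entries correspond to the edges of a disjoint union of $m$-dimensional cubes.

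The edge-isoperimetric inequality \cite{Ha, Hart} implies that $v$ vertices of a cube span at most $\frac12v\log_2v$ edges. By summation the same bound holds in a disjoint union of cubes.

\begin{lemma}\label{lem:cube}
Let $x\in\{-1,0,1\}^n$ have $k\ge1$ non-zero coordinates, and let $y=Ux$. Then $|\supp y|\le km$, $y_1^*\le\sqrt m$, and for $1\le l\le n$,
\[
y_l^*\le\min\left\{\sqrt{\frac kl},\ \frac{(k+l)\log_2(k+l)}{l\sqrt m}\right\}.
\]
\end{lemma}

\begin{proof}
Every row and column of $U$ has $m$ non-zero entries, all of modulus $m^{-1/2}$, and $|y|_2=\sqrt k$. This proves everything except the last bound. Let $J$ be a set of $l$ coordinates at which $|y|$ is largest. Then $\sqrt m\,l\,y_l^*$ is at most the number of adjacent pairs in $J\times\supp x$. This is at most twice the number of edges spanned by $J\cup\supp x$, a set with at most $k+l$ elements.
\end{proof}

\begin{proposition}\label{prop:norm}
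For $i\in\{0,1\}$,
\[
\|U:E_i\to E_{1-i}\|\le B:=28\,\rho^{-1}m^\rho(\log_2m)^2 .
\]
\end{proposition}

\begin{proof}
Let $x$, $k$ and $y$ be as in Lemma \ref{lem:cube}. By the definition of $E_i$ it is enough to show that $\|y\|_{E_{1-i}}\le BV_i(k)$. Let $l_0$ be the least dyadic number with $l_0\ge k/m$. We treat the $l_0-1$ largest coordinates of $y$ separately, and split the remaining ones as in (\ref{eq:dyadic}).

If $l_0>1$, then $l_0<2k/m$, and the $l_0-1$ largest coordinates contribute at most
\[
\sqrt m\,V_{1-i}(2k/m)\le2\sqrt m\,V_{1-i}(k/m)\le2m^\rho V_i(k),
\]
by Lemma \ref{lem:profile}(ii). The other coordinates contribute at most the sum of $y_l^*V_{1-i}(l)$ over the dyadic $l\le n$ in the interval $[k/m,km]$. There are at most $2\log_2m+1\le3\log_2m$ such $l$, and we fix one of them.

If $k\ge m^{2\nu+1}$, then $k,l\ge m^{2\nu}$. Lemma \ref{lem:profile}(iii) and the bound $y_l^*\le\sqrt{k/l}$ give
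\[
y_l^*V_{1-i}(l)\le(l/k)^\rho V_i(k)\le m^\rho V_i(k).
\]

If $k<m^{2\nu+1}$, then $k+l\le m^{2\nu+3}$. By Lemma \ref{lem:profile}(ii),
\[
V_{1-i}(l)\le\sqrt{\frac lk}\;m^{\rho+\frac12}\sqrt{\frac{\min\{k,l\}}{\max\{k,l\}}}\;V_i(k)=\frac{l\,m^{\rho+\frac12}}{\max\{k,l\}}\,V_i(k).
\]
The last bound of Lemma \ref{lem:cube} now gives
\[
y_l^*V_{1-i}(l)\le2\log_2(k+l)\,m^\rho V_i(k)\le9\rho^{-1}(\log_2m)\,m^\rho V_i(k),
\]
since $2(2\nu+3)\le6\nu\le9/\rho$.

In both cases $\|y\|_{E_{1-i}}\le\big(2+27\rho^{-1}(\log_2m)^2\big)m^\rho V_i(k)\le BV_i(k)$.
\end{proof}

\begin{corollary}\label{cor:example}
The spaces $E_0$ and $E_1$ satisfy
\[
d(E_0,E_1)\le B^2,\qquad\Delta(E_0,E_1)\ge m^{1+2\rho},\qquad d_{E_0}\ge(n/m^\nu)^\rho .
\]
\end{corollary}

\begin{proof}
The first inequality follows from Proposition \ref{prop:norm}, since $U^{-1}=U$. By Lemmas \ref{lem:fundamental} and \ref{lem:profile}(iv),
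\begin{equation}\label{eq:ratio}
\Delta(E_0,E_1)\ge\frac{\phi_{E_1}(1)}{\phi_{E_0}(1)}\cdot\frac{\phi_{E_0}(m^\nu)}{\phi_{E_1}(m^\nu)}=e^{2H}=m^{1+2\rho}.
\end{equation}
Finally $d_{E_0}\ge\phi_{E_0}(n)/\phi_{E_0}(1)=(n/m^\nu)^\rho$ by (\ref{eq:osc}) and Lemma \ref{lem:profile}(iii).
\end{proof}

\subsection{Interpolation}

To bring the Banach-Mazur distance close to $1$ we interpolate with $\ell_2^n$. For $0<\theta<1$ let $G_i$ be the Calder\'on product $(\ell_2^n)^{1-\theta}E_i^\theta$. This is the symmetric space with the norm
\[
\|x\|_{G_i}=\inf\big\{c>0:\ |x|\le c\,u^{1-\theta}v^\theta,\ \ u,v\ge0,\ \ |u|_2\le1,\ \ \|v\|_{E_i}\le1\big\}.
\]

\begin{proposition}\label{prop:interpolation}
The spaces $G_0$ and $G_1$ satisfy
\[
d(G_0,G_1)\le(2B)^{2\theta},\qquad\Delta(G_0,G_1)\ge m^{\theta(1+2\rho)},\qquad d_{G_0}\ge(n/m^\nu)^{\theta\rho}.
\]
\end{proposition}

\begin{proof}
Extend all the norms to $\mathbb C^n$ by $\|z\|=\|\,|z|\,\|$. Then $U$ is an isometry of complex $\ell_2^n$. Considering real and imaginary parts, we see that it has norm at most $2B$ from complex $E_i$ to complex $E_{1-i}$. For finite dimensional lattices the Calder\'on product coincides isometrically with the complex interpolation space \cite{C}. Hence $\|U:G_i\to G_{1-i}\|\le(2B)^\theta$, which proves the first inequality.

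The other two follow as in Corollary \ref{cor:example} once we know that $\phi_{G_i}=\phi_{E_i}^\theta$. Taking for $u$ and $v$ multiples of $\one_k$ gives $\phi_{G_i}(k)\le\phi_{E_i}(k)^\theta$. Conversely let $\one_k\le c\,u^{1-\theta}v^\theta$, with $u$ and $v$ as in the definition of the norm. By H\"older's inequality,
\[
k\le c\,\langle u,\one_k\rangle^{1-\theta}\langle v,\one_k\rangle^\theta\le c\,k^{\frac{1-\theta}2}\Big(\frac k{\lambda_{E_i}(k)}\Big)^\theta ,
\]
that is $c\ge\sqrt k\,\phi_{E_i}(k)^\theta$.
\end{proof}

\section{The sharp form of Sch\"utt's theorem}\label{sec:main}

\subsection{The best constant}

\begin{theorem}\label{th:exponent}
For every $0<r<1/2$ and $D\ge2$,
\[
\left(\frac{r^6D}{100\,(\log_2D)^4}\right)^{1+\frac1{2r}}\le K(r,D)\le\left(\frac{10^4D}{r}\right)^{1+\frac1{2r}}.
\]
In particular
\[
\lim_{D\to\infty}\frac{\log K(r,D)}{\log D}=1+\frac1{2r}.
\]
\end{theorem}

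\begin{proof}
For the upper estimate let first $n\to\infty$ and then $\rho\uparrow r$ in Theorem \ref{th:upper}.

For the lower estimate put
\[
z=\left(\frac{r^6D}{50\,(\log_2D)^4}\right)^{\frac1{2r}}.
\]
Since $1+1/(2r)\ge2$, it is enough to prove that $K(r,D)\ge z^{1+2r}/4$. If $z<2$, this holds because $K(r,D)\ge1$, as the choice $E=F=\ell_1^n$ shows. Otherwise let $m=\lfloor z\rfloor\ge2$. Then $\log_2m\le(\log_2D)/(2r)$, and
\[
\big(28\,r^{-1}m^r(\log_2m)^2\big)^2\le49\,r^{-6}z^{2r}(\log_2D)^4<D .
\]
By continuity there is $\rho\in(r,1/2)$ for which the constant $B$ of Proposition \ref{prop:norm} satisfies $B^2\le D$. For all large multiples $n$ of $2^m$ we have $(n/m^\nu)^\rho\ge n^r$. Hence Corollary \ref{cor:example} gives
\[
K(r,D)\ge m^{1+2r}\ge(z/2)^{1+2r}\ge z^{1+2r}/4 .\qedhere
\]
\end{proof}

\begin{remark}
One may prefer to normalize the bases by $\lambda_E(1)=\lambda_F(1)=1$, and to ask for the least $K$ with $K^{-1}\|x\|_E\le\|x\|_F\le K\|x\|_E$. Both estimates of Theorem \ref{th:exponent} hold for this constant as well. Indeed it does not exceed $\Delta(E,F)$, and by (\ref{eq:ratio}) the normalized fundamental functions of $E_0$ and $E_1$ differ by the factor $m^{1+2\rho}$ at the point $m^\nu$.
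\end{remark}

We now keep $D$ fixed, possibly very close to $1$, and let $r$ tend to zero.

\begin{proposition}\label{prop:small r}
Let $D>1$. For every sufficiently small $r>0$ there is an integer $m$ with the following property. For all large multiples $n$ of $2^m$ there are $n$-dimensional symmetric spaces $E$ and $F$ such that
\[
d(E,F)\le D,\qquad d_E\ge n^r,\qquad\log\Delta(E,F)\ge\frac{(\log D)^2}{82\,r\log(1/r)}.
\]
Consequently, for such $r$,
\[
\frac{(\log D)^2}{82\,r\log(1/r)}\le\log K(r,D)\le\frac{5\log(10^4D)}r .
\]
\end{proposition}

\begin{proof}
Let $s$ be the largest integer strictly less than $(\log_2D)/(9r)$, and put
\[
m=2^s,\qquad\rho=\frac{\log_2s}s,\qquad\theta=\frac{\log_2D}{9\log_2s}.
\]
If $r$ is small, then $s$ is large, $\rho<1/2$ and $\theta<1$. Moreover $m^\rho=s$, so that $B\le28s^4$ and $(2B)^{2\theta}\le s^{9\theta}=D$. Also $\theta\rho=(\log_2D)/(9s)>r$. By Proposition \ref{prop:interpolation}, the spaces $E=G_0$ and $F=G_1$ satisfy the first two requirements for large $n$, and
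\[
\log\Delta(E,F)\ge\theta\log m=\big(1+o(1)\big)\frac{(\log D)^2}{81\,r\log(1/r)}\qquad\text{as }r\to0 .
\]
The upper estimate of $K(r,D)$ follows from Theorem \ref{th:all n}.
\end{proof}

\subsection{When is the symmetric basis unique?}

A basis $(x_i)_{i=1}^n$ of a normed space $X$ is {\it $C$-symmetric} if
\[
\Big\|\sum_i\eps_i\alpha_ix_{\pi(i)}\Big\|\le C\Big\|\sum_i\alpha_ix_i\Big\|
\]
for all scalars $\alpha_i$, signs $\eps_i$ and permutations $\pi$. Two bases $(x_i)$ and $(y_i)$ are {\it $K$-equivalent} if the operator $R$ defined by $Rx_i=y_i$ satisfies $\|R\|\,\|R^{-1}\|\le K$.

\begin{theorem}\label{th:threshold}
Let $(d_n)$ be an increasing sequence with $d_n\ge1$. Let $\mathcal X$ be the class of all finite dimensional normed spaces $X$ such that $d(X,\ell_2^n)\ge d_n$, where $n=\dim X$. Then the three conditions below are equivalent.
\begin{itemize}
\item[\rm(i)] For every $C>1$ there is $K$ such that any two $C$-symmetric bases of any $X\in\mathcal X$ are $K$-equivalent.
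\item[\rm(ii)] For some $C>1$ there is $K$ such that any two $C$-symmetric bases of any $X\in\mathcal X$ are $K$-equivalent.
\item[\rm(iii)] $\displaystyle\liminf_{n\to\infty}\frac{\log d_n}{\log n}>0$.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (i) $\implies$ (ii) is trivial.

(iii) $\implies$ (i) is Sch\"utt's theorem, which we derive from Theorem \ref{th:all n} for completeness. Let $d_n\ge n^r$ for large $n$, where $r>0$. Given a $C$-symmetric basis $(x_i)$ of $X\in\mathcal X$, the formula $\max_{\eps,\pi}\|\sum_i\eps_i\alpha_ix_{\pi(i)}\|$ defines a symmetric norm on $\R^n$. It lies between $\|\sum_i\alpha_ix_i\|$ and $C\|\sum_i\alpha_ix_i\|$. Two such bases thus give symmetric spaces $E$ and $F$ with $d(E,F)\le C^2$, and the bases are $C^2\Delta(E,F)$-equivalent. For large $n$ we have $d_E\ge n^r/C\ge n^{r/2}$, so that $\Delta(E,F)\le(10^4C^2)^{10/r}$. The finitely many remaining dimensions are covered by (\ref{eq:trivial}).

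(ii) $\implies$ (iii) Let $C$ and $K$ be as in (ii), and suppose that (iii) fails. By Proposition \ref{prop:small r} there are $r>0$ and $m$ such that for every large multiple $n$ of $2^m$ we can find $n$-dimensional symmetric spaces $E$ and $F$ with
\[
d(E,F)\le C,\qquad d_E\ge n^r,\qquad\Delta(E,F)>CK .
\]
There are arbitrarily large $N$ with $d_N\le N^{r/2}$. Take such an $N$, and let $n$ be the largest multiple of $2^m$ not exceeding $N$. If $N$ is large enough, then $n\ge\sqrt N$, and
\[
d_E\ge n^r\ge N^{r/2}\ge d_N\ge d_n .
\]
Hence $E\in\mathcal X$. Choose $S:F\to E$ with $\|x\|_F\le\|Sx\|_E\le C\|x\|_F$ for all $x$. The unit vector basis $(e_i)$ of $E$ is $1$-symmetric and the basis $(Se_i)$ is $C$-symmetric. By (ii) they are $K$-equivalent, and so $\Delta(E,F)\le CK$. This contradiction proves (iii).
\end{proof}

\begin{remark}
Two points are not settled here. First, we do not know whether the factor $(\log_2D)^4$ in Theorem \ref{th:exponent}, or the factor $\log(1/r)$ in Proposition \ref{prop:small r}, can be removed. Second, the exponent $1+1/(2r)$ refers to dimensions which are large in terms of $r$ and $D$. For the supremum over all dimensions, Theorems \ref{th:all n} and \ref{th:exponent} only place the exponent between $1+1/(2r)$ and $5/r$.
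\end{remark}

\end{document}
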